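\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}

\begin{document}
\title{Number of moduli of a general curve singularity in $\C^{n}$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the number of moduli of a general germ of curve in $\C^{n}$, $n\geq3$, whose branches have prescribed multiplicities, and more generally of a general germ resolved by one weighted blowing-up. For each $n$ and each system of weights, the formula is proved for all but finitely many lists of multiplicities. It is proved without exception for ordinary multiple points in $\C^{n}$ and for branches in $\C^{3}$. As an application, we find the smallest Tjurina number of a space curve singularity of any given multiplicity.
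\end{abstract}
\maketitle

\section*{Introduction}

Two equisingular germs of curves need not be isomorphic. In his course of 1973, Zariski \cite{Zar} asked how many parameters are needed to describe the analytic type of a general member of an equisingularity class. He answered for the plane branches of semigroup $\langle m,m+1\rangle$, which are the general plane branches of multiplicity $m$, and for those of semigroup $\langle m,qm+1\rangle$. Delorme \cite{Del} treated one Puiseux pair. Granger \cite{Gra}, and then Brian\c{c}on, Granger and Maisonobe \cite{BGM}, treated the ordinary multiple points and the class of $x^{a}+y^{b}=0$. Genzmer \cite{Gen} obtained a formula for every plane branch, from which the minimal Tjurina number of the class was derived in \cite{AABM}.

Much less is known in $\C^{n}$ for $n\geq3$, where the curve no longer has a single equation. The simple parametrized curves were classified by Gibson and Hobbs \cite{GH} in $\C^{3}$ and by Arnold \cite{Arn} in any dimension; see \cite{Ste} for several branches. Greuel \cite{Gre} used the moduli of unions of general lines in his study of smoothability. We know of no earlier formula for the number of moduli of a general curve of arbitrary multiplicity, even for a branch or an ordinary multiple point in $\C^{3}$. This article gives one.

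\subsection*{The number of moduli of a general curve.}

Fix positive integer weights $w=(w_{1},\dots,w_{n})$ with greatest common divisor $1$. Let $S_{j}$ be the space of polynomials in $x_{1},\dots,x_{n}$ of weight $j$, and let $h_{j}=\dim S_{j}$, with $h_{-1}=0$. Fix also positive integers $m_{1},\dots,m_{r}$ and put
\[
m=m_{1}+\dots+m_{r},\qquad\Ot=\C\{t\}^{r},\qquad s=(t^{m_{1}},\dots,t^{m_{r}})\in\Ot .
\]
We consider the curves with $r$ branches parametrized by
\begin{equation}\label{eq:family}
\varphi=(s^{w_{1}}\psi_{1},\dots,s^{w_{n}}\psi_{n}),\qquad\psi_{a}\in\Ot .
\end{equation}
The word \emph{general} refers to a Zariski open dense set of jets of $\psi$ of high enough order. For $w=(1,\dots,1)$, a general $\varphi$ is simply a general curve whose branches have multiplicities $m_{1},\dots,m_{r}$. For $n=2$, $r=1$ and $w=(1,q)$, it is a general branch of semigroup $\langle m,qm+1\rangle$.

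Let $M$ be the number of moduli of a general curve (\ref{eq:family}), that is, the codimension of its isomorphism class in the family; see Section \ref{sec:orbit}. Write $x_{+}=\max(x,0)$ and set
\[
\theta_{j}=\sum_{a=1}^{n}h_{j+w_{a}},\qquad k_{j}=(h_{j}-m+r)_{+},\qquad F(J)=\sum_{j=0}^{J-1}\bigl((n-1)m-\theta_{j}\bigr)+k_{J-1}.
\]

\begin{thm*}[Main Theorem]
Let $n\geq3$. One has
\[
M=\max_{J\geq0}F(J)
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $w$, $r$ and the $m_{i}$ are arbitrary, and $m$ exceeds a constant depending only on $n$ and $w$;
\item[(b)] $w=(1,\dots,1)$ and all the $m_{i}$ are equal to $1$;
\item[(c)] $n=3$, $w=(1,1,1)$ and $r=1$.
\end{itemize}
\end{thm*}

\begin{rem*}
The theorem does not cover every equisingularity class of space curves, and for given $n$ and $w$ it leaves finitely many lists $(m_{1},\dots,m_{r})$ undecided. Some restriction is needed in (a). For $w=(5,6,1000)$ and $m=1$, the general curve is isomorphic to a general plane branch of semigroup $\langle5,6\rangle$. It has one modulus, whereas $\max F=0$. We do not know whether there are exceptions when $w=(1,\dots,1)$.
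\end{rem*}

\begin{example*}
In $\C^{3}$, a general branch of multiplicity $m$ and a general union of $m$ smooth branches have respectively
\[
M_{\mathrm{irr}}(m)=\sum_{k\geq1}\Bigl(2m-\frac{3(k+1)(k+2)}{2}\Bigr)_{+},\qquad M_{\mathrm{ord}}(m)=\sum_{k\geq1}\Bigl(2m-\frac{3k^{2}+7k+6}{2}\Bigr)_{+}
\]
moduli. Some values are
\begin{center}
\begin{tabular}{cccccccccc}
\toprule
$m$ & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 15 & 16\\
\midrule
$M_{\mathrm{irr}}$ & 0 & 1 & 3 & 5 & 7 & 9 & 13 & 33 & 39\\
$M_{\mathrm{ord}}$ & 0 & 2 & 4 & 6 & 8 & 12 & 16 & 39 & 45\\
\bottomrule
\end{tabular}
\end{center}
Both numbers are equivalent to $8(m/3)^{3/2}$. The plane branches of semigroup $\langle m,m+1\rangle$ have the same multiplicity sequence as the general space branch, and they have about $m^{2}/4$ moduli. So for large $m$ the general branches do not form the largest part of the moduli space.
\end{example*}

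\begin{cor*}
Let $m\geq2$. The smallest Tjurina number $\tau=\dim T^{1}$ of a reduced germ of curve of multiplicity $m$ in $\C^{3}$ is $2m-3+M_{\mathrm{ord}}(m)$. Among irreducible germs, it is $3m-4+M_{\mathrm{irr}}(m)$.
\end{cor*}

\subsection*{Vector fields along a general curve.}

Let $\Theta_{j}$ be the space of vector fields $X=\sum X_{a}\partial/\partial x_{a}$ with $X_{a}\in S_{j+w_{a}}$. Its dimension is $\theta_{j}$. Suppose that the $\psi_{a}$ are units. Let $\partial$ be the derivation of $\Ot$ equal to $\frac{t}{m_{i}}\frac{d}{dt}$ on the $i$-th factor, and put
\[
y=\Bigl(\frac{\partial\varphi_{a}}{\varphi_{a}}\Bigr)_{a}\in w+t\Ot^{n},\qquad N=\Ot^{n}/\Ot y .
\]
The module $N$ is free of rank $n-1$. The failure of $X$ to be tangent to the curve is measured by
\[
\Psi(X)=\Bigl(\frac{X_{a}(\varphi)}{\varphi_{a}}\Bigr)_{a}\in N .
\]
Since $\Psi(\Theta_{j})\subset s^{j}N$, there are induced maps
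\[
\Psi_{I,J}:\bigoplus_{I\leq j<J}\Theta_{j}\longrightarrow s^{I}N/s^{J}N,\qquad\Psi_{J}=\Psi_{0,J}.
\]
The Main Theorem comes from the existence of a sharp threshold for these maps.

\begin{thm}\label{thm:threshold}
In each of the cases \textup{(a)}, \textup{(b)}, \textup{(c)}, there is an integer $J\geq0$ such that, for $\varphi$ general,
\begin{enumerate}
\item $\dim\ker\Psi_{J}=k_{J-1}$;
\item for every $J'\geq J$, the image of $\Psi_{J'}$ contains $s^{J}N/s^{J'}N$.
\end{enumerate}
\end{thm}

To prove it, we start from a special curve and deform it to first order. Fix real numbers $\lambda=(\lambda_{1},\dots,\lambda_{n})$ linearly independent over $\mathbb{Q}$. Given $p=(p_{1},\dots,p_{r})$ with $p_{i}\in(\C^{*})^{n}$, the \emph{exponential curve} attached to $p$ is defined on its $i$-th branch by
\[
\psi_{a}=p_{ia}\,e^{m_{i}\lambda_{a}t},\qquad\text{so that}\qquad y=w+t\lambda .
\]
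Its tangent lines lie in the planes spanned by
\[
R=\sum w_{a}x_{a}\frac{\partial}{\partial x_{a}}\qquad\text{and}\qquad\Lambda=\sum\lambda_{a}x_{a}\frac{\partial}{\partial x_{a}},
\]
and for any polynomials $f$ and $g$ one has
\begin{equation}\label{eq:fg}
\Psi(f\Lambda+gR)=\bigl(f(\varphi)-t\,g(\varphi)\bigr)\lambda .
\end{equation}
We shall need the following interpolation property.

\begin{thm}\label{thm:interp}
Suppose that $2h_{j}\geq m$ and $h_{j}+h_{j-1}\geq m$. On the exponential curve attached to a general $p$, every element of $s^{j}\Ot$ is congruent modulo $s^{j+1}$ to $f(\varphi)-t\,g(\varphi)$ for some $f\in S_{j}$ and $g\in S_{j-1}\oplus S_{j}$.
\end{thm}

\subsection*{Structure of the article.}

The statements are proved along the chain
\begin{quote}
Theorem \ref{thm:interp} $\Longrightarrow$ Theorem \ref{thm:threshold} $\Longrightarrow$ Main Theorem.
\end{quote}
Section \ref{sec:orbit} deduces the Main Theorem and its corollary from Theorem \ref{thm:threshold}. Section \ref{sec:exp} establishes Theorem \ref{thm:interp}, and Section \ref{sec:threshold} establishes Theorem \ref{thm:threshold}.

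\section{The tangent space of an orbit \& Theorem \ref{thm:threshold} $\Longrightarrow$ Main Theorem}\label{sec:orbit}

Let $A=\Ot/s\Ot$. This algebra has dimension $m$ and finitely many ideals, and $\dim tA=m-r$. Denote by $W_{j}\subset A$ the image of $S_{j}$ under $f\mapsto f(\psi)$.

A vector field $X\in\Theta_{j}$ can be written
\begin{equation}\label{eq:laurent}
\Bigl(\frac{X_{a}}{x_{a}}\Bigr)_{a}=\sum_{\alpha\in\mathcal{A}_{j}}x^{\alpha}v_{\alpha},\qquad v_{\alpha}\in\C^{n}.
\end{equation}
Here $\mathcal{A}_{j}$ is the set of $\alpha\in\mathbb{Z}^{n}$ such that $\alpha\cdot w=j$ and $\alpha+e_{a}\in\mathbb{N}^{n}$ for some vector $e_{a}$ of the canonical basis. If $\alpha\in\mathbb{N}^{n}$, the vector $v_{\alpha}$ is arbitrary. If $\alpha_{a}=-1$, it is a multiple of $e_{a}$. Thus
\[
\#\mathcal{A}_{j}=h_{j}+\sum_{a}(h_{j+w_{a}}-h_{j}).
\]

\begin{lem}\label{lem:uniform}
Let $\mathcal{A}\subset\mathbb{Z}^{n}$ be finite and let $B$ be a quotient algebra of $A$. On the exponential curve attached to a general $p$, the monomials $\psi^{\alpha}$, $\alpha\in\mathcal{A}$, either are independent in $B$ or span $B$. The same holds for a general $\psi$.
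\end{lem}

\begin{proof}
The condition is Zariski open, so one example suffices. Take $p_{ia}=e^{\lambda_{a}z_{i}}$ with distinct real numbers $z_{i}$. The image of $\psi^{\alpha}$ in $B$ is then given by jets of $e^{(\alpha\cdot\lambda)z}$ at the points $z_{i}$, of total length $\dim B$. The exponents $\alpha\cdot\lambda$ are distinct. By Rolle's theorem, a nontrivial real combination of these exponentials has fewer than $\#\mathcal{A}$ real zeros, counted with multiplicity. The evaluation matrix is therefore invertible when it is square. The other cases follow by shortening or lengthening the jets.
\end{proof}

We use this lemma for finitely many sets $\mathcal{A}$ and all quotients $B$. It has the following consequence: if $b\in W_{j}$ is nonzero, then $S_{j}\to A/bA$ is not injective, hence is onto, and
\begin{equation}\label{eq:colength}
\dim A/bA<h_{j}.
\end{equation}

Let us make the definition of $M$ precise. Since the weights are coprime,
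\begin{equation}\label{eq:schur}
h_{j}\sim\frac{j^{n-1}}{(n-1)!\,w_{1}\cdots w_{n}}\qquad(j\to\infty).
\end{equation}
For a general $\varphi$ we thus have $W_{j}=A$ for $w_{1}$ consecutive large values of $j$, and then for all larger ones, after multiplication by $x_{1}$. By Nakayama's lemma, for $J$ large every element of $s^{J}\Ot$ is of the form $f(\varphi)$ with $f$ of weighted order at least $J$. So the isomorphism class of $\varphi$ depends only on $\psi$ modulo $s^{J}$.

Let $\mathcal{G}$ be the group generated by the reparametrizations of the branches and by the coordinate changes whose $a$-th component has weighted order at least $w_{a}$. In the cases (a), (b), (c), the map $S_{j}\to A$ is injective for $j<\max w_{a}$. Hence any isomorphism between two general curves (\ref{eq:family}) that respects the numbering of the branches belongs to $\mathcal{G}$. The number $M$ is the codimension of a general orbit of $\mathcal{G}$ in the space $(\Ot/s^{J})^{n}$ of jets of $\psi$, for $J$ large. By Rosenlicht's theorem, it is also the dimension of the quotient of a dense open set of jets.

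Write the variations of $\varphi$ as $(\xi_{a}\varphi_{a})_{a}$ with $\xi\in\Ot^{n}$. The reparametrizations give the vectors $\xi\in\Ot y$, and the coordinate changes give the vectors $(X_{a}(\varphi)/\varphi_{a})_{a}$. Therefore
\begin{equation}\label{eq:M}
M=\dim\coker\Psi_{J}\qquad\text{for }\varphi\text{ general and }J\text{ large.}
\end{equation}

\begin{lem}\label{lem:lower}
Let the $\psi_{a}$ be any units and let $0\leq I<J$. The kernel of $\Psi_{I,J}$ contains the space
\[
\mathcal{R}_{J-1}=\{gR\ :\ g\in S_{J-1},\ t\,g(\psi)=0\text{ in }A\},
\]
whose dimension is at least $k_{J-1}$. In particular, $\dim\coker\Psi_{J'}\geq F(J)$ for all $J'\geq J$.
\end{lem}

\begin{proof}
One has $\Psi(gR)=g(\varphi)(w-y)$ and $w-y\in t\Ot^{n}$, which gives the inclusion. The bound on the dimension follows from $\dim tA=m-r$. Finally, $\coker\Psi_{J'}$ maps onto $\coker\Psi_{J}$, and the latter has dimension $F(J)-k_{J-1}+\dim\ker\Psi_{J}$.
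\end{proof}

\begin{proof}[Proof of the Main Theorem]
By (\ref{eq:M}) and Lemma \ref{lem:lower}, $M\geq\max F$. Let $J$ be given by Theorem \ref{thm:threshold}. Property (2) gives $M=\dim\coker\Psi_{J}$, and by property (1) this is $F(J)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $(\mathcal{O},\mathfrak{m})$ be the local ring of a singular reduced curve in $\C^{3}$, with normalization $\Ot$. Put $\delta=\dim\Ot/\mathcal{O}$ and $d=\dim\Der\Ot/\Der\mathcal{O}$. A reduced curve in $\C^{3}$ is unobstructed and smoothable \cite{Sch}. By Deligne's formula, a smoothing component has dimension $3\delta-d$ \cite{SGA,Gre}. So $\tau=3\delta-d$.

In general linear coordinates, the curve has the form (\ref{eq:family}) with $w=(1,1,1)$ and with units $\psi_{a}$. For $J$ large, $\coker\Psi_{J}$ is the cokernel of
\[
\Ot\partial\longrightarrow(s\Ot/\mathfrak{m})^{3},\qquad\rho\partial\longmapsto(\rho\,\partial\varphi_{a})_{a}.
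\]
The target has dimension $3(\delta-m+1)$. The derivations of $\mathcal{O}$ preserve $\mathfrak{m}$, so the kernel is $\Der\mathcal{O}$, and the rank is $d-r$. Hence
\[
\tau=\dim\coker\Psi_{J}+3m-3-r .
\]
Apply Lemma \ref{lem:lower}, together with the inequality $k_{j}-r\geq h_{j}-m$. It gives $\tau\geq2m-3+M_{\mathrm{ord}}(m)$ for every curve, and $\tau\geq3m-4+M_{\mathrm{irr}}(m)$ when $r=1$. By the cases (b) and (c) of the Main Theorem, the general curves attain these bounds. The explicit expressions of $M_{\mathrm{ord}}$ and $M_{\mathrm{irr}}$ are read from the values of $J$ found in \S\ref{sub:ord} and \S\ref{sub:irr}.
\end{proof}

\section{Exponential curves \& proof of Theorem \ref{thm:interp}}\label{sec:exp}

In this section $\varphi$ is an exponential curve. The next proof combines two familiar devices: the use of Rolle's theorem in Birkhoff interpolation, as in \cite{AS}, and the degeneration of a linear system to a monomial one, as in \cite{Dum}.

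\begin{lem}\label{lem:rolle}
If $h_{j}\geq r$ and $2h_{j}\geq m$, then $W_{j}+tW_{j}=A$ for $p$ general.
\end{lem}

\begin{proof}
Number the branches so that $m_{1}\leq\dots\leq m_{r}$. To each monomial $x^{\alpha}\in S_{j}$ attach the \emph{node} $\mu=\alpha\cdot\lambda\in\mathbb{R}$ and a plane $\Pi_{\alpha}=\C^{2}$, mapped to $A$ by $(c,d)\mapsto(c+dt)\psi^{\alpha}$. We have to show that $\bigoplus\Pi_{\alpha}\to A$ is onto for some $p$.

Call a subspace $V=\bigoplus V_{\alpha}$, with $V_{\alpha}\subset\Pi_{\alpha}$, \emph{standard} if:
\begin{itemize}
\item as the node increases, the $V_{\alpha}$ are first zero, then lines, then planes, each group being possibly empty;
\item each line is spanned by a vector $(-\kappa,1)$ with $\kappa\geq0$;
\item if there are several lines, they all have $\kappa=0$.
\end{itemize}
We construct standard subspaces $V^{0}=\bigoplus\Pi_{\alpha},V^{1},\dots,V^{r}$ with two properties. First, $V^{i-1}$ maps onto the $i$-th factor $\C[t]/t^{m_{i}}$ of $A$ for every $p_{i}$. Second, $V^{i}$ is a limit of the kernels of these maps. This is enough. Indeed, suppose that $V^{i}$ maps onto the product of the factors $i+1,\dots,r$ for some $p_{i+1},\dots,p_{r}$. Then so does one of these kernels, and $V^{i-1}$ maps onto the product of the factors $i,\dots,r$. Descending induction gives the lemma.

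Suppose that $V=V^{i-1}$ is constructed and has $e$ lines. Put $\nu=m_{i}$. Then $\dim V=2h_{j}-m_{1}-\dots-m_{i-1}\geq\nu$. Take first $p_{i}=(1,\dots,1)$ and use the variable $z=\nu t$. The linear forms on $\C[z]/z^{\nu}$ are the $P(d/dz)|_{z=0}$ with $\deg P<\nu$. At the node $\mu$, such a form takes on $(c,d)$ the value
\begin{equation}\label{eq:pairing}
c\,P(\mu)+d\,P'(\mu)/\nu .
\end{equation}
Replacing $p_{i}$ by $(e^{-T\lambda_{a}})_{a}$ preserves surjectivity, and transforms the kernel by multiplying the component of node $\mu$ by $e^{T\mu}$. As $T\to+\infty$, the kernel tends to the span of the components of highest node of its elements. We take this limit as $V^{i}$ and distinguish two cases.

\emph{First case: all the lines have $\kappa=0$, and $e\geq\nu-1$.} Assume for now that $V$ contains a plane. By Vandermonde's determinant, the first $\nu-1$ lines map onto $z\C[z]/z^{\nu}$. Together with the vector $(1,0)$ of the first plane, they give a basis. The limit is obtained by deleting these $\nu-1$ lines and replacing the first plane by the line with $\kappa=0$. It is standard.

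\emph{Second case: all other situations.} The smooth branches come first and fall under the first case. So here $\nu\geq2$ and $e\leq\nu-1$. Write $\nu-e=2q$ or $2q+1$. Consider the lines, the first $q$ planes and, if $\nu-e$ is odd, the vector $(1,0)$ of the next plane. These exist since $\dim V\geq\nu$. We claim that they give a basis.

Let $P$ be a real polynomial for which (\ref{eq:pairing}) vanishes on the lines. Suppose that $P$ has $\ell\geq1$ zeros to the right of their nodes, counted with multiplicity, the first being $z_{1}$ and the last $z_{2}$. Then
\begin{equation}\label{eq:count}
P'\text{ has at least }e+\ell-1\text{ zeros in }(-\infty,z_{2}].
\end{equation}
Indeed, Rolle's theorem gives $\ell-1$ zeros in $[z_{1},z_{2}]$, and each line with $\kappa=0$ gives one more. If there is a single line, at a node $\mu$ and with $\kappa>0$, then $P'(\mu)=\nu\kappa P(\mu)$. In that case either $P'(\mu)=0$, or $P^{2}$ has a positive maximum in $(\mu,z_{1})$. This proves (\ref{eq:count}). For $\ell=\nu-e$ and $\deg P<\nu$, it gives $P'=0$, hence $P=0$. The equations being real, the claim follows.

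The limit is obtained by deleting the lines and the first $q$ planes and, if $\nu-e$ is odd, by replacing the next plane by a line. Let $\mu'$ be the node of that plane. Let $P\neq0$ be a real polynomial of degree less than $\nu$ for which (\ref{eq:pairing}) vanishes on the deleted spaces. The new line has
\[
\kappa'=\frac{P'(\mu')}{\nu P(\mu')}.
\]
If $q\geq1$, then by (\ref{eq:count}) the polynomial $P'$ has no zero to the right of the last deleted node. As $P$ vanishes at that node, $\kappa'>0$. If $q=0$, then $e=1$, $\nu=2$ and $\kappa>0$. So $P$ has degree one, and $P'/P$ is positive at the node of the line and to its right. Again $\kappa'>0$, and the limit is standard.

It remains to see that $V$ contains a plane in the first case. If only the first case has occurred so far, $V$ has $h_{j}-(i-1)\geq1$ planes. Otherwise $\nu\geq2$ and $e\leq1$, because the second case leaves at most one line and the first case does not increase $e$ when $\nu\geq2$. Then $\dim V\geq\nu$ forces a plane.
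\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
If $h_{j}\geq r$, apply Lemma \ref{lem:rolle}. Suppose that $h_{j}<r$. Then $m-r<m-h_{j}\leq\min(h_{j-1},h_{j})$. It is enough to find one $p$ for which the map
\[
S_{j}\oplus(S_{j-1}\oplus S_{j})\longrightarrow ts^{j-1}\Ot/s^{j+1}\Ot,\qquad(f,g)\longmapsto f(\varphi)-t\,g(\varphi)
\]
is onto, since this is an open condition.

Start from a $p$ satisfying Lemma \ref{lem:uniform}. Then $tW_{j-1}=tW_{j}=tA$. It remains to reach
\[
s^{j}\Ot/ts^{j}\Ot=\C^{r}
\]
with $f\in S_{j}$ and with those $g\in S_{j-1}$ for which $t\,g(\psi)=0$ in $A$. The $f$ give arbitrary values on the first $h_{j}$ branches. The $g$ give arbitrary values on the other $r-h_{j}$ branches, because $(m-r)+(r-h_{j})\leq h_{j-1}$. We get an $r\times r$ matrix whose two diagonal blocks are invertible.

For $i\leq h_{j}$, replace $p_{ia}$ by $T^{w_{a}}p_{ia}$. The condition on $g$ is unchanged. In the first $h_{j}$ rows, the entries coming from $f$ are multiplied by $T^{j}$, and those coming from $g$ by $T^{j-1}$. After division of these rows by $T^{j}$, the matrix tends to an invertible block triangular matrix as $T\to\infty$.
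\end{proof}

\section{Theorem \ref{thm:interp} $\Longrightarrow$ Theorem \ref{thm:threshold}.}\label{sec:threshold}

We treat the case (a) in four steps, and then the cases (b) and (c). All three rest on a classical fact about matrices of maximal rank in a family; see for instance \cite{Fla}.

\begin{lem}\label{lem:rank}
Let $L_{\varepsilon}=L_{0}+\varepsilon L_{1}+\cdots$ be an analytic family of linear maps between finite dimensional spaces. Let $T:\ker L_{0}\to\coker L_{0}$ be induced by $L_{1}$. Then $\rk L_{\varepsilon}\geq\rk L_{0}+\rk T$ for small $\varepsilon\neq0$. In particular, $T=0$ if the rank of $L_{0}$ is maximal in the family.
\end{lem}

\begin{proof}
Choose bases in which $L_{0}=\operatorname{diag}(\mathrm{Id},0)$. The Schur complement of the first block of $L_{\varepsilon}$ is $\varepsilon T+O(\varepsilon^{2})$.
\end{proof}

\begin{lem}\label{lem:mult}
Let $\psi$ be as in Lemma \ref{lem:uniform} and let $E$ be a finite dimensional vector space. Let $U\subset A\otimes E$ be a subspace containing $W_{j}\otimes E$, and let $P$ be a subspace of $W_{j'}$, where $h_{j'}\leq h_{j}$. For $u\in A\otimes E$ general, the map
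\[
P\longrightarrow(A\otimes E)/U,\qquad b\longmapsto bu,
\]
is injective or onto.
\end{lem}

\begin{proof}
Let $b\neq0$ be in the kernel. By Lemma \ref{lem:rank}, applied to the variations of $u$, the space $U+Pu$ contains $bA\otimes E$. By (\ref{eq:colength}), $\dim A/bA<h_{j}$, so $W_{j}+bA=A$. Hence $U+Pu=A\otimes E$.
\end{proof}

From now on, except in \S\ref{sub:ord}, we put $E=\C^{n}/(\C w+\C\lambda)$. All the $2\times2$ minors of $(w,\lambda)$ are nonzero and $n\geq3$. So no $e_{a}$ vanishes in $E$.

\subsection{Step 1: a range of weights around the threshold.}

We let $m\to\infty$ with $n$ and $w$ fixed. All the estimates below are uniform in $r$ and in the $m_{i}$. Put $\gamma=1/(6n)$. By (\ref{eq:schur}), we can choose integers $I<L$, depending on $m$, such that
\[
\frac{h_{I}}{m}\to1-\frac{1}{n}-\gamma,\qquad\frac{h_{L}}{m}\to1-\frac{1}{n}+\gamma .
\]
Then $L-I\to\infty$. For $I\leq j\leq L$, the ratio $h_{j}/m$ lies between these two limits up to $o(1)$, and $h_{j+q}-h_{j}=o(m)$ for bounded $q$. Consequently, for such $j$ and for $m$ large,
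\begin{equation}\label{eq:window}
\#\mathcal{A}_{j}\leq m,\qquad2h_{j}\geq m,\qquad h_{j}+h_{j-1}\geq m .
\end{equation}

Let $c$ be the dimension of $\coker\Psi_{I,L}$ for a general $\varphi$. For $I<J\leq L$, put
\[
G(J)=\sum_{j=I}^{J-1}\bigl((n-1)m-\theta_{j}\bigr)+k_{J-1}.
\]
By Lemma \ref{lem:lower}, a general $\varphi$ satisfies
\begin{equation}\label{eq:cG}
c\geq\dim\coker\Psi_{I,J}\geq G(J).
\end{equation}
Moreover $G(I+1)\geq0$ for $m$ large, and
\begin{equation}\label{eq:incr}
G(J+1)-G(J)=(n-1)m-nh_{J}+o(m).
\end{equation}
This increment is $(n\gamma+o(1))m$ when $J-I$ is bounded, and $(-n\gamma+o(1))m$ when $L-J$ is bounded. In particular $c/m\to\infty$.

\subsection{Step 2: the kernel on an exponential curve.}

Let $\varphi^{0}$ be the exponential curve attached to a general $p$, and let $\Psi^{0}$ be the corresponding map. For $I<J\leq L$, write $B_{J}=s^{I}\Ot/s^{J}\Ot$. Since $y=w+t\lambda$, there is an exact sequence
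\[
0\longrightarrow B_{J}\,\lambda\longrightarrow s^{I}N/s^{J}N\longrightarrow B_{J}\otimes E\longrightarrow0 .
\]
Let $U_{J}\subset B_{J}\otimes E$ be the projection of the image of $\Psi^{0}_{I,J}$.

By (\ref{eq:window}) and Lemma \ref{lem:uniform}, the $\psi^{\alpha}$, $\alpha\in\mathcal{A}_{j}$, are independent in $A$ for $I\leq j\leq L$. Suppose that $X$ has zero image in $B_{J}\otimes E$. Arguing weight by weight, we see that all the $v_{\alpha}$ of (\ref{eq:laurent}) vanish in $E$. Those with $\alpha\notin\mathbb{N}^{n}$ are then zero, so $X=f\Lambda+gR$ with polynomials $f$ and $g$. By (\ref{eq:fg}),
\[
K_{J}:=\ker\Psi^{0}_{I,J}=\Bigl\{f\Lambda+gR\ :\ f,g\in\bigoplus_{I\leq j<J}S_{j},\ \ f(\varphi^{0})=t\,g(\varphi^{0})\text{ in }B_{J}\Bigr\}.
\]
Let $Q_{J}$ be the cokernel of $(f,g)\mapsto f(\varphi^{0})-t\,g(\varphi^{0})\in B_{J}$. The same observation gives
\begin{equation}\label{eq:coker0}
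\dim\coker\Psi^{0}_{I,J}=\dim Q_{J}+\operatorname{codim}U_{J}.
\end{equation}

Let $P_{J}\subset B_{J}$ be the image of $K_{J}$ under $f\Lambda+gR\mapsto f(\varphi^{0})$. The maps $S_{j}\to A$ are injective in our range. Hence the kernel of $K_{J}\to P_{J}$ is $\mathcal{R}_{J-1}$. By Lemma \ref{lem:uniform} it has dimension exactly $k_{J-1}$, so that
\begin{equation}\label{eq:KP}
\dim K_{J}=k_{J-1}+\dim P_{J}.
\end{equation}

Now let $I<J<L$ and apply Theorem \ref{thm:interp} with $j=J$. It shows first that the projection $Q_{J+1}\to Q_{J}$ is bijective. It also shows that an element of $K_{J}$ can be corrected into an element of $K_{J+1}$, with $f$ changed only in weight $J$. So $P_{J+1}\to P_{J}$ is onto. Clearly $U_{J+1}\to U_{J}$ is onto as well.

\subsection{Step 3: the first order deformation.}

Deform $\varphi^{0}$ into the curve with components $\varphi^{0}_{a}e^{\varepsilon v_{a}}$, where $v\in\Ot^{n}$. Let $u$ be the image of $\partial v/t$ in $\Ot\otimes E$. It can be chosen arbitrarily. The kernel and the cokernel of $\Psi_{I,J}$ are those of the map
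\[
(X,\rho)\longmapsto\bigl(X_{a}(\varphi)/\varphi_{a}\bigr)_{a}-\rho\,y\ \in B_{J}^{n},\qquad\rho\in B_{J},
\]
whose source and target do not depend on $\varphi$. For $X=f\Lambda+gR\in K_{J}$, the corresponding $\rho$ is $g(\varphi^{0})$. For every $\varepsilon$, the first term is a combination of $w$ and $\lambda$. So the derivative at $\varepsilon=0$, projected to $B_{J}\otimes E$, is
\[
-g(\varphi^{0})\,\partial v=-f(\varphi^{0})\,u .
\]
Consider therefore the map
\[
T_{J}:P_{J}\longrightarrow(B_{J}\otimes E)/U_{J},\qquad b\longmapsto bu .
\]
By Lemma \ref{lem:rank} and (\ref{eq:coker0}), $c\leq\dim Q_{L}+\dim\coker T_{L}$.

Fix a general $u$. \emph{From now on, $J$ is the smallest integer in $(I,L]$ for which the surjection $\coker T_{L}\to\coker T_{J}$ is bijective.} By Step 2,
\begin{equation}\label{eq:upper}
c\leq\dim Q_{J}+\dim\coker T_{J}=G(J)+\dim\ker T_{J},
\end{equation}
where the equality follows from (\ref{eq:coker0}) and (\ref{eq:KP}). The middle term is at most $(n-1)m(J-I)$, and $c/m\to\infty$. Hence, for $m$ large,
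\begin{equation}\label{eq:farI}
J>I+w_{1}.
\end{equation}

\begin{lem}\label{lem:inj}
For $m$ large, $T_{J}$ is injective.
\end{lem}

\begin{proof}
Put $l=J-1$, and identify $s^{l}\Ot/s^{J}\Ot$ with $A$. Let $Z$ be the intersection of $U_{J}+P_{J}u$ with $A\otimes E$. By Step 2, the kernel of $\coker T_{J}\to\coker T_{J-1}$ is $(A\otimes E)/Z$. The minimality of $J$ thus gives $Z\neq A\otimes E$.

Suppose that $f(\varphi^{0})$ is a nonzero element of $\ker T_{J}$. Let $j$ be the lowest weight occurring in $f$, and let $b\in W_{j}$ be the image of that component. Then $b\neq0$. Since $u$ is general, Lemma \ref{lem:rank} shows that $U_{J}+P_{J}u$ contains $f(\varphi^{0})u'$ for every $u'\in\Ot\otimes E$. Taking $u'$ divisible by $s^{l-j}$, we get $bA\otimes E\subset Z$. Since $Z$ also contains $W_{l}\otimes E$, it contains
\[
U=(W_{l}+bA)\otimes E .
\]
By Lemma \ref{lem:uniform} and (\ref{eq:colength}),
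\[
\operatorname{codim}U\leq(n-2)(h_{j}-h_{l})_{+}\leq\bigl(2(n-2)\gamma+o(1)\bigr)m .
\]

On the other hand, consider the fields $f'\Lambda+g'R+Y$ with $f',g'\in S_{l}$ and $Y\in\mathcal{R}_{l-1}$. They form a space of dimension $2h_{l}+k_{l-1}$, which $\Psi^{0}_{I,J}$ sends into the $m$-dimensional space $A\lambda$. Those lying in $K_{J}$ therefore give a subspace $P\subset P_{J}\cap W_{l}$ with
\[
\dim P\geq2h_{l}+k_{l-1}-m-k_{l}\geq\Bigl(1-\frac{2}{n}-2\gamma-o(1)\Bigr)m .
\]
Now $1-2/n\geq1/3>2(n-1)\gamma$. Hence $\dim P>\operatorname{codim}U$ for $m$ large.

There are finitely many possibilities for $l$ and for the ideal $bA$. We may thus assume that $u$ was chosen so that Lemma \ref{lem:mult} applies to each of them. It gives $U+Pu=A\otimes E$. Since $U+Pu\subset Z$, this is a contradiction.
\end{proof}

\subsection{Step 4: end of the proof in the case (a).}

By (\ref{eq:upper}) and Lemma \ref{lem:inj}, $c\leq G(J)$. Comparison with (\ref{eq:cG}) shows that $J$ maximizes $G$ on $(I,L]$. By (\ref{eq:incr}), it follows that $J+w_{1}\leq L$ for $m$ large.

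Let $\varphi$ now be general. Both inequalities of (\ref{eq:cG}) are equalities for this $J$. The second equality says that
\begin{equation}\label{eq:kerR}
\ker\Psi_{I,J}=\mathcal{R}_{J-1},\qquad\dim\mathcal{R}_{J-1}=k_{J-1}.
\end{equation}
The first says that the image of $\Psi_{I,L}$ contains $s^{J}N/s^{L}N$. In particular,
\[
s^{J}N\subset\Psi\Bigl(\bigoplus_{j\geq0}\Theta_{j}\Bigr)+s^{J+w_{1}}N .
\]
We have $\Psi(x_{1}X)=\varphi_{1}\Psi(X)$ and $\varphi_{1}\Ot=s^{w_{1}}\Ot$. Multiplying the last inclusion by the powers of $\varphi_{1}$ proves property (2).

Let $X\in\ker\Psi_{J}$, and suppose that its lowest weight is some $j<I$. Choose $q$ with $I\leq j+qw_{1}<I+w_{1}$. The part of $x_{1}^{q}X$ of weight less than $J$ lies in $\ker\Psi_{I,J}$. By (\ref{eq:farI}), it has a nonzero component of weight less than $J-1$, which contradicts (\ref{eq:kerR}). So $\ker\Psi_{J}=\ker\Psi_{I,J}$, and property (1) follows. \qed

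\subsection{The case (b): ordinary multiple points.}\label{sub:ord}

We use the following theorem of Lauze \cite{Lau}: for $m$ general points of $\mathbb{P}^{n-1}$ and any $j$, the evaluation of $H^{0}(\mathbb{P}^{n-1},T_{\mathbb{P}^{n-1}}(j))$ at these points is injective or onto.

Here $s=t$ and $A=\C^{m}$. Put $E=\C^{n}/\C w$, so that $N/sN=A\otimes E$. This is the sum of the tangent spaces of $\mathbb{P}^{n-1}$ at the $m$ tangent directions of the curve. Choose a complement $\Theta_{j}'$ of $S_{j}R$ in $\Theta_{j}$. The Euler sequence identifies it with $H^{0}(T_{\mathbb{P}^{n-1}}(j))$. Since $\Psi(gR)=g(\varphi)(w-y)$, the map $\Psi$ sends $\Theta_{j}'\oplus S_{j-1}R$ into $s^{j}N$. It induces a map
\[
\Phi_{j}:\Theta_{j}'\oplus S_{j-1}R\longrightarrow s^{j}N/s^{j+1}N=A\otimes E .
\]
On $\Theta_{j}'$ this is the evaluation map, whose image $U$ contains $W_{j}\otimes E$. It sends $gR$ to $g(\psi)u$, where $u$ is the class of $(w-y)/t$. This class can be chosen freely once the values $\psi(0)$ are fixed.

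If $U\neq A\otimes E$, then $\Theta_{j}'\to A\otimes E$ is injective by Lauze's theorem. Moreover $W_{j}\neq A$, so $S_{j-1}\to A$ is injective. By Lemma \ref{lem:mult} with $P=W_{j-1}$, the map $\Phi_{j}$ is thus injective or onto in every case, for $\varphi$ general.

The dimension $nh_{j+1}-h_{j}+h_{j-1}$ of its source increases with $j$. Let $J$ be the first index at which it exceeds $(n-1)m$. The $\Phi_{j}$ with $j\geq J$ are onto, which gives (2). The $\Phi_{j}$ with $j<J$ are injective. So $\ker\Psi_{J}=S_{J-1}R$, which has dimension $h_{J-1}=k_{J-1}$. \qed

\subsection{The case (c): branches in $\C^{3}$.}\label{sub:irr}

Here $A=\C[t]/t^{m}$, $h_{j}=(j+1)(j+2)/2$ and $\dim E=1$. It is enough to show that each $\Psi_{j,j+1}$ is injective or onto for $\varphi$ general. Indeed, let $J$ be the first index with $\theta_{J}>2m$. Then (2) holds and $\Psi_{J}$ is injective, and $k_{J-1}=0$ by Lemma \ref{lem:lower}.

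Put $H=h_{j+1}$. If $m\leq H$, then $W_{j+1}=A$ and the map is onto. Suppose that $m>H$. Let $\chi=(e^{m\lambda_{a}t})_{a}$, and let $W_{j}$ and $W_{j+1}$ refer to $\chi$. Take $\psi=\sigma\chi$ with $\sigma$ a unit. Then $y$ is a unit multiple of $w+\eta\lambda$, where
\[
\eta=\frac{t}{1+\partial\sigma/\sigma}
\]
is an arbitrary element of $t+t^{2}A$. Up to multiplication by units, the map to be studied is
\[
\Phi:\Theta_{j}\oplus A\longrightarrow A^{3},\qquad(X,\rho)\longmapsto\bigl(X_{a}(\chi)/\chi_{a}\bigr)_{a}-\rho\,(w+\eta\lambda).
\]
Take $\eta$ general. If $\Phi$ is injective, we are done. Otherwise, let $(X,\rho)$ be a nonzero element of its kernel.

\emph{The order of $\rho$ is at most $H-3$.} The elements $X_{a}(\chi)=\rho\,(1+\eta\lambda_{a})\chi_{a}$ belong to $W_{j+1}$ and are not all zero. By (\ref{eq:colength}), the nonzero elements of $W_{j+1}$ have order less than $H$. So $\ord\rho<H$. For $i=0,1,2$, the coefficient of $t^{i}$ in $(1+\eta\lambda_{a})\chi_{a}$ is a polynomial of degree exactly $i$ in $\lambda_{a}$. Hence these three series have linear combinations of orders $0$, $1$ and $2$. If $\ord\rho\geq H-2$, then $W_{j+1}$ contains an element of order $H<m$, which is impossible.

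\emph{The image of $\Phi$ contains $A\lambda+Aw$.} By Lemma \ref{lem:rank}, applied to the variations of $\eta$, the image contains $t^{2}\rho A\lambda$, hence $t^{H-1}A\lambda$. Using the fields $f\Lambda+gR$, we see that it also contains $(W_{j}+\eta W_{j})\lambda$. For $\eta=t$, the space $W_{j}+\eta W_{j}$ is the image of the solution space of a linear differential equation of order $2h_{j}$ with constant coefficients. Since $2h_{j}\geq H-1$, it maps onto $A/t^{H-1}A$. This remains true for $\eta$ general. So the image of $\Phi$ contains $A\lambda$, and then $Aw$.

It follows that $\coker\Phi=A/U$, where $U$ is the span of the $\chi^{\alpha}$, $\alpha\in\mathcal{A}_{j}$. If $U=A$, we are done. Otherwise these monomials are independent, by Lemma \ref{lem:uniform}. As in Step 2, the kernel of $\Phi$ then consists of the pairs $(f\Lambda+gR,\,g(\chi))$ with $f,g\in S_{j}$ and $f(\chi)=\eta\,g(\chi)$. Such a pair is determined by $f(\chi)$, since $\eta$ kills no nonzero element of $W_{j}$. Thus the kernel is identified with a subspace $P\subset W_{j}$.

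Finally, deform $\psi_{a}$ into $\psi_{a}e^{\varepsilon v_{a}}$. This replaces $w+\eta\lambda$ by $w+\eta(\lambda+\varepsilon\,\partial v/t)$. As in Step 3, the induced map from the kernel to the cokernel is
\[
P\longrightarrow A/U,\qquad b\longmapsto-bu,
\]
with $u\in A$ arbitrary. By Lemma \ref{lem:mult}, it is injective or onto for $u$ general. By Lemma \ref{lem:rank}, so is the deformed map $\Phi$ for small $\varepsilon\neq0$. Theorem \ref{thm:threshold} is now proved in all three cases. \qed

\end{document}
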